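\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lang}[1]{\mathcal{L}(#1)}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\down}[1]{{\downarrow}#1}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\setof}[2]{\{#1 \mid #2\}}

\title{A Short Proof of Regular Separability\\ for Well-Structured Transition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two well-structured transition systems (WSTS) with disjoint languages, both upward or both
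downward compatible, can be separated by a regular language.
Czerwi\'nski et al.\ proved this under a restriction on branching, which Keskin and Meyer
later removed.
We give a one-page proof of the unrestricted theorem.
The separator is a quotient of one of the two systems, and it is finite because
upward-closed sets have finite bases.
The proof needs no determinization, ideals, or limits, and it treats both kinds of
compatibility at once.
For Petri nets, the same quotient recovers the doubly-exponential bound of K\"ocher and
Zetzsche on the size of separators.
\end{abstract}

\section{Introduction}

Well-structured transition systems (WSTS)~\cite{ACJT96,FS01} are a common generalization of
Petri nets, lossy channel systems, and many other infinite-state models.
Their configurations carry a well quasi order under which larger configurations simulate
smaller ones (upward compatibility), or smaller ones simulate larger ones (downward
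compatibility).
With letters on its transitions, and with initial and final configurations, such a system
accepts a language of finite words.

A \emph{regular separator} for languages $\mathcal{L}$ and $\mathcal{K}$ is a regular
language that includes $\mathcal{L}$ and has no word in common with $\mathcal{K}$.
This note is about the following theorem, in which both systems have the same kind of
compatibility.
\begin{center}
If two WSTS have disjoint languages, then these languages have a regular separator.
\end{center}
The theorem was discovered by Czerwi\'nski, Lasota, Meyer, Muskalla, Narayan Kumar, and
Saivasan~\cite{CLMMNS18}.
They required one system to be finitely branching in the upward case, and deterministic in
the downward case.
Keskin and Meyer~\cite{KM23} showed that neither requirement is needed.
Our contribution is an elementary proof of this stronger statement.

The argument has two parts.
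View an inductive invariant of the product of the two systems as a Boolean matrix, with a row
for each configuration of the first system and a column for each configuration of the second.
First, merging the configurations that have equal rows keeps the languages disjoint.
This holds for arbitrary transition systems.
Second, an upward- or downward-closed subset of a product of two well quasi orders has only
finitely many different rows.
Since disjoint WSTS have such a closed invariant, the merged system is a finite automaton.
The only order theory involved is a pair of textbook facts, and we prove those too.

Counting rows also bounds the size of the separator.
For Petri nets this gives doubly exponentially many states, one exponential fewer than
in~\cite{CLMMNS18}.
That improvement was first obtained by K\"ocher and Zetzsche~\cite{KZ23}, through an
analysis of so-called basic separators.

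\subparagraph{Outline.}
Section~\ref{sec:wsts} fixes the definitions.
Section~\ref{sec:separability} contains the whole proof.
Section~\ref{sec:bound} counts the rows for Petri nets, and Section~\ref{sec:conclusion}
discusses the limits of the theorem.

\subparagraph{Related Work.}
We know of two earlier proofs, which are presented together in~\cite{CKLMMNS}.
Both rest on a principle from~\cite{CLMMNS18}: if one system is deterministic, and the product
has an inductive invariant of the form $\down{Q}$ with $Q$ finite, then $Q$ is the state set
of a separating automaton.
Most of their effort goes into meeting these two premises.
For upward compatibility, the original proof determinizes the finitely-branching system, using
Higman's lemma to retain a well quasi order.
It then passes to ideal completions, and shows that completion preserves languages and
determinism and commutes with products.
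This route is closed in general, because some WSTS cannot be determinized as
WSTS~\cite{KM23}.
Keskin and Meyer therefore determinize into a new class, the converging transition systems.
They close an invariant under limits, prove that it stays inductive, and represent it by
finitely many maximal elements with the help of Zorn's lemma.
They obtain the downward case from further results relating the two kinds of systems.

From~\cite{CLMMNS18} we keep the idea of reading a separator off an inductive invariant of
the product, as well as the particular invariants.
We replace the two premises by a single one, having finitely many rows.
It already holds for the systems as they are given, so none of the transformations above is
needed.

The merging step has its origin in verification.
It is an existential abstraction in the sense of Clarke, Grumberg, and Long~\cite{CGL94}.
More specifically, Finkbeiner, Schewe, and Brill~\cite{FSB06} and Finkbeiner, Peter, and
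Schewe~\cite{FPS08} build assumptions and certificates for finite-state and timed systems by
quotienting one component according to forward and backward reachability in the composition.
Our automaton is a quotient of this kind, and we do not claim that idea.
Its correctness proof treats states as assertions about the other system, as is done for
Floyd--Hoare automata~\cite{HHP13}.
What we have not found in the literature is the observation that for WSTS this quotient is
finite, and hence proves the separability theorem.

\section{Well-Structured Transition Systems}
\label{sec:wsts}

\subparagraph*{Well Quasi Orders.}
Let $\preceq$ be a reflexive and transitive relation on a set $S$.
For $B \subseteq S$, we write $\up{B}$ for the set of elements that lie above some element of
$B$, and $\down{B}$ for the set of those that lie below one.
The set $B$ is \emph{upward closed} if $B = \up{B}$, and \emph{downward closed} if
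$B = \down{B}$.
Complementation exchanges these two properties.
An infinite sequence $s_1, s_2, \ldots$ is \emph{bad} if there are no $i<j$ with
$s_i \preceq s_j$.
If no bad sequence exists, $(S,\preceq)$ is a \emph{well quasi order} (wqo).
We use the symbol $\preceq$ for all orders, and we order products componentwise.
The following facts are classical.

\begin{lemma}
\label{lem:wqo}
(a) Every upward-closed subset of a wqo equals $\up{B}$ for a finite set $B$.
(b) The product of two wqos is a wqo.
\end{lemma}

\begin{proof}
(a) If $U$ were a counterexample, repeatedly choosing
$s_{n+1} \in U \setminus \up{\{s_1,\ldots,s_n\}}$ would produce a bad sequence.

(b) Take an infinite sequence of pairs $(s_i,s_i')$.
Only finitely many indices $i$ have no $j>i$ with $s_i \preceq s_j$, since otherwise these
$s_i$ would form a bad sequence.
Starting beyond all such indices, we can pick an infinite subsequence whose first components
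form an ascending chain.
Its second components do not form a bad sequence, so neither do the pairs.
\end{proof}

\subparagraph*{Labeled Transition Systems.}
Let $\Sigma$ be a finite alphabet.
A \emph{labeled transition system} (LTS) is a tuple $\W = (S,T,I,F)$, where $S$ is any set of
configurations, $T \subseteq S \times \Sigma \times S$ holds the transitions, written
$s \trans{a} r$, and $I, F \subseteq S$ hold the initial and the final configurations.
An \emph{accepting run} on a word $a_1 \cdots a_m$ is a path
$s_0 \trans{a_1} \cdots \trans{a_m} s_m$ with $s_0 \in I$ and $s_m \in F$.
The words that have an accepting run form the language $\lang{\W}$.
If $S$ is finite, $\W$ is a non-deterministic finite automaton (NFA).

\subparagraph*{Synchronized Products.}
Given a second LTS $\W' = (S',T',I',F')$, the product $\W \times \W'$ has configurations
$S \times S'$, of which $I \times I'$ are initial and $F \times F'$ are final.
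It has a transition $(s,s') \trans{a} (r,r')$ exactly when $s \trans{a} r$ and
$s' \trans{a} r'$.
It accepts $\lang{\W} \cap \lang{\W'}$, and we call $\W$ and $\W'$ \emph{disjoint} if this
language is empty.

\subparagraph*{Upward and Downward Compatibility.}
An \emph{upward-compatible WSTS} (UWSTS) is an LTS with a wqo on its configurations such
that, whenever $s \preceq t$,
\begin{itemize}
\item $s \in F$ implies $t \in F$, and
\item $s \trans{a} r$ implies $t \trans{a} u$ for some $u$ with $r \preceq u$.
\end{itemize}
A \emph{downward-compatible WSTS} (DWSTS) is an LTS with a wqo $\preceq$ for which the same
conditions hold with both occurrences of $\preceq$ replaced by $\succeq$.
These are the definitions used in~\cite{CLMMNS18}.
There may be infinitely many initial configurations, and a configuration may have infinitely
many successors.

\section{Regular Separability}
\label{sec:separability}

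\subparagraph*{Main Results.}
An NFA $\A$ \emph{separates} $\W$ from $\W'$ if $\lang{\W} \subseteq \lang{\A}$ and
$\lang{\A} \cap \lang{\W'} = \emptyset$.

\begin{theorem}[\cite{CLMMNS18,KM23}]
\label{thm:main}
Let $\W$ and $\W'$ be two disjoint UWSTS or two disjoint DWSTS.
Then some NFA separates $\W$ from $\W'$.
\end{theorem}

\noindent
The only language that separates $\mathcal{L}$ from its complement is $\mathcal{L}$ itself,
which gives the known consequence for complementation.

\begin{corollary}
If a language and its complement are both accepted by UWSTS, or both by DWSTS, then the
language is regular.
\end{corollary}

\noindent
To prove Theorem~\ref{thm:main}, we build an automaton from the rows of an invariant, and then
show that there are finitely many of them.

\subparagraph*{From Invariants to Separators.}
For now, $\W = (S,T,I,F)$ and $\W' = (S',T',I',F')$ are arbitrary LTS, without any order.

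\begin{definition}
A set $X \subseteq S \times S'$ is an \emph{inductive invariant} of $\W \times \W'$ if
\begin{align}
\label{eq:init}
&I \times I' \subseteq X, \\
\label{eq:final}
&(F \times F') \cap X = \emptyset, \\
\label{eq:step}
&(s,s') \in X \text{ and } (s,s') \trans{a} (r,r') \text{ imply } (r,r') \in X.
\end{align}
For any $X \subseteq S \times S'$, the \emph{rows} of $X$ are the sets
$X_s = \setof{s' \in S'}{(s,s') \in X}$ with $s \in S$.
\end{definition}

\noindent
Rows are subsets of $S'$, so equal rows count only once.

\begin{lemma}
\label{lem:quotient}
If $\W \times \W'$ has an inductive invariant $X$ with finitely many rows, then $\W$ is
separated from $\W'$ by an NFA whose states are these rows.
\end{lemma}

\begin{proof}
Let $\A$ be the image of $\W$ under the map $s \mapsto X_s$.
That is, its initial states are the rows $X_i$ with $i \in I$, its final states are the rows
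$X_f$ with $f \in F$, and it has a transition $X_s \trans{a} X_r$ for each transition
$s \trans{a} r$ of $\W$.
The map sends accepting runs to accepting runs, so $\lang{\W} \subseteq \lang{\A}$.

Suppose that some word has accepting runs
\[
Y_0 \trans{a_1} \cdots \trans{a_m} Y_m \ \text{ in } \A
\qquad\text{and}\qquad
s'_0 \trans{a_1} \cdots \trans{a_m} s'_m \ \text{ in } \W'.
\]
We show by induction that $s'_j \in Y_j$ for all $j$.
As $Y_0 = X_i$ for some $i \in I$, the case $j=0$ follows from~\eqref{eq:init}.
For $j>0$, there is a transition $s \trans{a_j} r$ of $\W$ with $Y_{j-1} = X_s$ and
$Y_j = X_r$.
The induction hypothesis says $(s,s'_{j-1}) \in X$.
By~\eqref{eq:step} we get $(r,s'_j) \in X$, which means $s'_j \in Y_j$.

Finally, $Y_m = X_f$ for some $f \in F$.
Hence $(f,s'_m)$ lies in both $X$ and $F \times F'$, contradicting~\eqref{eq:final}.
\end{proof}

\subparagraph*{Counting Rows.}
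The next lemma is the only place where the wqo property is used.

\begin{lemma}
\label{lem:rows}
If $S$ and $S'$ are wqos, then every upward-closed and every downward-closed subset of
$S \times S'$ has finitely many rows.
\end{lemma}

\begin{proof}
Complementing a set complements each of its rows, so it suffices to treat an upward-closed
set $U$.
By Lemma~\ref{lem:wqo}, we can write $U = \up{\{(b_1,b_1'),\ldots,(b_k,b_k')\}}$.
Then
\begin{equation}
\label{eq:row}
U_s \;=\; \up{\setof{b'_j}{1 \le j \le k,\ b_j \preceq s}} .
\end{equation}
Thus a row is determined by a subset of $\{1,\ldots,k\}$, and there are at most $2^k$ rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be the set of configurations of $\W \times \W'$ that are reachable from
$I \times I'$.
By disjointness, $R$ does not meet $F \times F'$.

For UWSTS, we check that $X = \down{R}$ is an inductive invariant.
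Property~\eqref{eq:init} holds because $I \times I' \subseteq R$.
Let $(s,s') \in X$, say $(s,s') \preceq (t,t') \in R$.
If $(s,s')$ were in $F \times F'$, then so would be $(t,t')$.
This proves~\eqref{eq:final}.
If $(s,s') \trans{a} (r,r')$, compatibility in each component gives a transition
$(t,t') \trans{a} (u,u')$ with $(r,r') \preceq (u,u')$.
Since $(u,u') \in R$, we have $(r,r') \in X$, which proves~\eqref{eq:step}.
For DWSTS, the same lines with $\succeq$ in place of $\preceq$ show that $X = \up{R}$ is an
inductive invariant.

In either case, $X$ has finitely many rows by Lemma~\ref{lem:rows}, and
Lemma~\ref{lem:quotient} provides the separator.
\end{proof}

\section{Separator Size for Petri Nets}
\label{sec:bound}

The proof of Theorem~\ref{thm:main} is complete.
We add an application to show that its brevity does not come at the price of larger automata.

\begin{theorem}[\cite{KZ23}]
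\label{thm:petri}
Two disjoint Petri nets of total size $n$, accepting by coverability, are separated by an NFA
with $2^{2^{O(n \log n)}}$ states.
\end{theorem}

\subparagraph*{Petri Nets.}
A \emph{Petri net} with $d$ places consists of markings $M_0, M_f \in \N^d$ and finitely many
transitions $(u,a,v) \in \N^d \times \Sigma \times \N^d$.
We identify it with the UWSTS on $(\N^d,\le)$ that has $I = \{M_0\}$, $F = \up{\{M_f\}}$, and
a step $M \trans{a} M-u+v$ for every transition $(u,a,v)$ and every $M \ge u$.
Its size is the length of its description, with numbers written in binary.
The product of two nets is again a net, whose transitions are the pairs of equally labeled
transitions.

\subparagraph*{The Upper Bound.}
We use the same estimate as~\cite[Section~5]{CLMMNS18}.

\begin{theorem}[Bozzelli and Ganty~\cite{BG11}]
\label{thm:BG}
Consider a Petri net with $d$ places and $t$ transitions, in whose description all numbers are
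at most $m$.
The markings from which a final marking is reachable form a set $\up{B}$, where every entry of
every vector in $B$ is at most
\[
g \;=\; \bigl((t+1)(m+2)\bigr)^{2^{O(d \log (d+1))}} .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:petri}]
Let $U$ be the set of markings of the product net from which a final marking is reachable.
It contains the final markings and is closed under predecessors.
By disjointness, it does not contain the initial marking.
Its complement $X$ is therefore an inductive invariant.

The product net has $d \le n$, $t \le n^2$, and $m \le 2^n$.
By Theorem~\ref{thm:BG}, we have $U = \up{B}$ with all entries bounded by some
$g \le 2^{2^{O(n \log n)}}$.
By~\eqref{eq:row}, the row $U_M$ of a marking $M$ of the first net does not change when the
entries of $M$ that exceed $g$ are lowered to $g$.
So $U$, and with it $X$, has at most $(g+1)^n \le 2^{2^{O(n \log n)}}$ rows.
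Now apply Lemma~\ref{lem:quotient}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Disjoint WSTS are separated by a finite quotient of either one of them, because a closed
subset of a product of wqos has finitely many rows.
Two easy examples over $\Sigma = \{a,b\}$ show that the remaining hypotheses matter.

First, both systems need the same kind of compatibility.
Take the configurations $\N \cup \{-1\}$ with the usual order, and start in $0$.
Let $a$ increment and $b$ decrement, except that $-1$ loops on both letters.
This is a UWSTS for $F = \N$ and a DWSTS for $F = \{-1\}$.
The two languages are complementary and not regular, so they have no regular separator.

Second, it is not enough to exclude infinite antichains, a generalization raised as future
work in~\cite{CLMMNS18}.
Take two counters over $(\Z,\le)$ that start in $0$.
The first is incremented by $a$, is decremented by $b$, and accepts at values $\ge 0$.
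The second moves in the opposite direction and accepts at values $\ge 1$.
Both are upward compatible, and again the languages are complementary and not regular.
The step of the proof that fails is Lemma~\ref{lem:rows}: the invariant
$\down{R} = \setof{(s,s')}{s+s' \le 0}$ has infinitely many rows.

\end{document}
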